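# The density of the Airy difference profile with respect to Brownian local time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Hegde proved that the increments of the Airy difference profile are absolutely continuous with respect to those of Brownian local time. We prove that the two laws are equivalent, that the density is bounded, and that its value at a path of total increase $m$ is $\exp(-m^2/(8\Delta)+O(1+m^{5/3}))$, where $\Delta$ is the distance between the two sources. The main tool is a monotone Gibbs property for last passage percolation from two sources.

## 1. Results

Let $\mathcal S$ be the parabolic Airy sheet [DOV]. Fix $y_1<y_2$ and $T>0$, and put
$$\Delta=y_2-y_1,\qquad \mathcal D(x)=\mathcal S(y_2,x)-\mathcal S(y_1,x).$$
Let $\mu=\mu_{\Delta,T}$ be the law of $\mathcal D(x_0+\cdot)-\mathcal D(x_0)$ on $C[0,T]$. It depends only on $\Delta$ and $T$ (see (A) below), so we take $x_0=0$ and $y_2=-y_1=\Delta/2$. Write $M(\Delta,T)=\mathcal D(T)-\mathcal D(0)$. This is the mass that the shock measure of $\mathcal S$ gives to a $\Delta\times T$ rectangle.

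The *rate* of a Brownian motion is its variance per unit time. Let $\mathcal L$ be Brownian local time of rate four, normalised to have the law of the running maximum of a rate four Brownian motion. Let $\nu=\nu_T$ be the law of $\mathcal L(1+\cdot)-\mathcal L(1)$ on $C[0,T]$.

### Previous results

Ganguly and Hegde [GH, Theorem 1] proved that $\mu\ll\nu$. Dauvergne [D1] obtained a similar theorem and extended it to finitely many sources. Both results are qualitative and go in one direction. Tassopoulos and Sarkar [TS2] showed that additive Brownian motion is absolutely continuous with respect to the centred sheet on compact sets. For $\mathcal D$, this says that $\mu$ has an atom at the zero function.

More is known for a *single* profile. Improving on Calvert, Hammond and Hegde [CHH], Dauvergne [D2] proved that finitely many lines of the Airy line ensemble have a bounded Wiener density, and found its asymptotics. For the KPZ fixed point, [TS1] gives a quantitative comparison with Brownian motion and [TS2] gives mutual absolute continuity.

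These results do not control the coupling of two profiles, which involves unboundedly many Airy lines. To my knowledge, neither $\nu\ll\mu$ nor $d\mu/d\nu\in L^p(\nu)$ for any $p>1$ was previously known.

### New results

**Theorem 1.** *The measures $\mu$ and $\nu$ are mutually absolutely continuous. There is $C=C(\Delta,T)$ such that for $\nu$-almost every $f$, with $m=f(T)$,*
$$-C(1+m)\log^{2/3}(2+m)\ \le\ \log\frac{d\mu}{d\nu}(f)+\frac{m^2}{8\Delta}\ \le\ C(1+m)^{5/3}.$$
*In particular, $d\mu/d\nu$ is bounded above, and it is bounded away from zero on each set $\{f(T)\le K\}$.*

**Corollary 2.**

1. *The law of $M(\Delta,T)$ consists of an atom at $0$ and a density on $(0,\infty)$ equal to*
$$\exp\Big(-\frac{m^2}{8}\Big(\frac1\Delta+\frac1T\Big)+O(1+m^{5/3})\Big).$$
2. *As $\varepsilon\to0$, the process $\varepsilon(\mathcal D-\mathcal D(0))$ satisfies a large deviation principle in $C[0,T]$ with speed $\varepsilon^{-2}$. The rate function is*
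$$\frac18\int_0^T\phi'(x)^2\,dx+\frac{\phi(T)^2}{8\Delta}$$
*for absolutely continuous nondecreasing $\phi$ with $\phi(0)=0$, and is infinite otherwise.*

The method also controls both profiles jointly. Let $\beta_1,\beta_2$ be rate two Brownian motions with drifts $2y_1,2y_2$, and let $E$ be exponential with mean $1/\Delta$, all independent. Let $\bar\mu$ and $\bar\nu$ be the laws on $C([0,T],\mathbb R^2)$ of
$$\big(\mathcal S(y_1,\cdot)-\mathcal S(y_1,0),\ \mathcal D-\mathcal D(0)\big)\quad\text{and}\quad\Big(\beta_1,\ \big(\max_{[0,\cdot]}(\beta_2-\beta_1)-E\big)_+\Big).$$
The second pair encodes the two-direction marginal of Busani's stationary horizon [Bu].

**Theorem 3.** *We have $\bar\mu\ll\bar\nu$. There is $C=C(\Delta,T)$ such that, whenever $\bar\nu(A)>0$,*
$$\bar\mu(A)\le\bar\nu(A)\exp\big(C\log^{5/6}(e/\bar\nu(A))\big).$$
*Hence $d\bar\mu/d\bar\nu\in L^p(\bar\nu)$ for every $p<\infty$.*

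### Method

As in [GH, D1], we write the difference profile as the running maximum of $W_2-W_1$ for two curves $W_1,W_2$. We show that, in a suitable prelimit, $(W_1,W_2)$ has a Wiener density that is increasing for an explicit partial order. We may therefore replace the curves on an interval, provided we raise them enough around it. Raising curves is a familiar device for line ensembles [CH, CHH, D2].

The constant $1/(8\Delta)$ appears in the lower bound as a Cameron–Martin cost. In the upper bound it comes from exchanging the two variables of $\mathcal S$.

## 2. Cited inputs

For continuous $B_1,B_2,\dots$ on $[0,\infty)$ vanishing at $0$, define the last passage value
$$B[j;t]=\max_{0=t_j\le\dots\le t_0=t}\ \sum_{i=1}^j\big(B_i(t_{i-1})-B_i(t_i)\big).$$
For $\kappa\ge0$, define the Pitman transform with initial gap $\kappa$ by
$$P^\kappa(f_1,f_2)=(f_1+J,\ f_2-J),\qquad J(t)=\big(\max_{[0,t]}(f_2-f_1)-\kappa\big)_+ .$$
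Put $t_n(x)=1+2xn^{-1/3}$, and let $\mathcal P$ be the parabolic Airy line ensemble. The symbol $\Rightarrow$ means convergence in law, uniformly on compact sets.

**(A)** [DOV, Definition 8.1 and Lemma 9.1] The process $\mathcal S(y,x)+(x-y)^2$ is stationary in each variable. As processes, $\mathcal S(y,x)\overset d=\mathcal S(-x,-y)$ and $\mathcal S(0,\cdot)\overset d=\mathcal P_1$. In particular, $M(\Delta,T)\overset d=M(T,\Delta)$.

**(B)** Let the $B_j$ be independent standard Brownian motions and $n_i=n+1-\lfloor-2y_in^{2/3}\rfloor$. Jointly for $i=1,2$,
$$n^{1/6}B[n_i;t_n(x)]-2n^{2/3}-2(x+y_i)n^{1/3}\Rightarrow\mathcal S(y_i,x).$$
This is convergence to the directed landscape [DOV, Theorem 1.5], evaluated at $(y_i,-2y_in^{-1/3};x,1)$.

**(C)** For a stack of $q$ lines, let $\lambda_1(t)=B[q;t]$. Let $\lambda_1(t)+\lambda_2(t)$ be the maximal total weight of two disjoint paths from $(0,q)$ to $(t,1)$. Applying $P^0$ to two adjacent lines leaves $\lambda_1,\lambda_2$ unchanged ([BBO]; [DOV, Section 4]). For independent standard Brownian lines, $q^{1/6}(\lambda_1-\lambda_2)(t_q(\cdot))\Rightarrow\mathcal P_1-\mathcal P_2$ ([OY2, CH]; [DOV, Section 2]).

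**(D)** For $i=1,2$, the process $\mathcal P_i(x)+x^2$ is stationary, and
$$\mathbb P\big(\sup_{[0,1]}|\mathcal P_i(x)+x^2|\ge u\big)\le Ce^{-cu^{3/2}}.$$
This follows from the one-point tails and the bounded Wiener density in [D2].

**(E)** (Brownian Burke theorem [HW, OY1].) Let $f_1,f_2$ be rate one Brownian motions with drifts $0$ and $\epsilon>0$, and let $\kappa$ be exponential with mean $1/\epsilon$, all independent. Then $P^\kappa(f_1,f_2)$ is a pair of independent rate one Brownian motions with drifts $\epsilon$ and $0$.

We also use standard facts on Brownian hitting times and excursions [RY].

## 3. A monotone Gibbs property

For $W=(W_1,W_2)\in C([-a,a],\mathbb R^2)$, put
$$X=W_2-W_1,\qquad D(x)=\max_{[-a,x]}X,$$
$$\operatorname{Err}(L)=\sup_{|x|\le L}\max\big\{|W_1(x)+(x-y_1)^2|,\ |W_2(x)+(x-y_2)^2|,\ |D(x)-2\Delta x|\big\}.$$
Tildes denote the same quantities for a second path $\tilde W=W+\eta$. We write $W\preceq\tilde W$ if $\eta$ vanishes at both endpoints and
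$$\eta_2\ge\max(0,\tilde D-D)\quad\text{everywhere}.\tag{1}$$
Thus both $W_2$ and $W_2-D$ are raised. We use the same definitions on other intervals.

**Proposition 4.** *For every $\Delta>0$ there are $a_n\to\infty$ and random paths $W^n\in C([-a_n,a_n],\mathbb R^2)$, with deterministic initial points, satisfying the following.*

*(a) With respect to two independent rate two Brownian motions, $W^n$ has a density $\Psi=\Psi_n$ such that $\Psi(W)\le\Psi(\tilde W)$ whenever $W\preceq\tilde W$.*

*(b) $(W_1^n,D^n)\Rightarrow(\mathcal S(y_1,\cdot),\mathcal D)$.*

*(c) Let $\mathbb P_n$ be the law of $W^n$. For $L\ge1$ and $u>0$, with absolute constants,*
$$\limsup_n\mathbb P_n(\operatorname{Err}(L)\ge u)\le CLe^{-cu^{3/2}}.$$

The proof conditions a system of Brownian queues to be nearly empty, an idea from [OY2]. The key point is to express this conditioning through the outputs of the queues.

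For $\phi:[0,\infty)\to[-\infty,\infty]$ and continuous $f$ with $f(0)=0$, set
$$\mathsf R_f\phi(t)=\sup_{0\le z\le t}\{\phi(z)+f(t)-f(z)\},\qquad \mathsf L_f\phi(t)=\sup_{z\ge t}\{\phi(z)+f(t)-f(z)\}.$$
Both operators commute with maxima and with adding constants. Let $\delta$ equal $0$ at $0$ and $-\infty$ elsewhere. Then $\mathsf R_f\delta=f$, $\mathsf L_f\delta=\delta$ and $\mathsf R_f\phi(0)=\phi(0)$.

A *sweep* of a line $V_N$ through lines $f_1,\dots,f_N$, with gaps $\kappa_1,\dots,\kappa_N$, is the recursion
$$(V_{j-1},\hat f_j)=P^{\kappa_j}(f_j,V_j),\qquad j=N,\dots,1.$$

**Lemma 5.** *Suppose $\sup(V_j-f_j)=\infty$ for each $j$. Then for $1\le k\le N$,*
$$\mathsf L_{V_0}\mathsf R_{\hat f_1}\cdots\mathsf R_{\hat f_k}\delta=\max_{1\le j\le k}\big(\kappa_j+\dots+\kappa_k+\mathsf R_{f_1}\cdots\mathsf R_{f_j}\delta\big).$$
*In particular, the value at $0$ is $\kappa_1+\dots+\kappa_k$.*

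*Proof.* Consider one step, $(\hat V,\hat f)=P^\kappa(f,V)=(f+J,V-J)$. Since $V-f\le J+\kappa$, we have $\hat f-\hat V\le\kappa-J$. Hence
$$\sup_{z\ge t}(\hat f-\hat V)(z)=\kappa-J(t),$$
the supremum being attained at the first $z\ge t$ with $(V-f)(z)=J(t)+\kappa$. For $s,t\ge0$ it follows that
$$\begin{aligned}\hat V(t)-\hat f(s)+\sup_{z\ge s\vee t}(\hat f-\hat V)(z)&=f(t)-V(s)+\kappa+J(s\wedge t)\\&=f(t)-V(s)+\max\big\{\kappa,\max_{[0,s\wedge t]}(V-f)\big\}.\end{aligned}$$
Add $\phi(s)$ and take the supremum over $s$. This gives
$$\mathsf L_{\hat V}\mathsf R_{\hat f}\phi=\max\{\mathsf R_f\mathsf L_V\phi,\ \mathsf L_V\phi(0)+\kappa+f\}.$$
The lemma follows by induction on $k$. Apply this identity to the step $j=1$ with $\phi=\mathsf R_{\hat f_2}\cdots\mathsf R_{\hat f_k}\delta$, and use the induction hypothesis for $\mathsf L_{V_1}\phi$. ∎

*Proof of Proposition 4.* Put $p=n_1$ and $q=n_2$, so that $2\le p<q$ for large $n$. Given lines $B_1,\dots,B_q$, perform two sweeps.

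- Sweep $B_p$ through $B_1,\dots,B_{p-1}$ with gaps $\kappa_j$. Call the output $W_1,B'_1,\dots,B'_{p-1}$, and set $B'_j=B_{j+1}$ for $p\le j\le q-2$.
- Sweep $B_q$ through $B'_1,\dots,B'_{q-2}$ with gaps $\kappa'_j$. Call the output $W_2,B''_1,\dots,B''_{q-2}$.

Let $a_n=n^{1/3}/2$, so that $t_n$ maps $[-a_n,a_n]$ onto $[0,2]$. Put
$$W_i^n(x)=n^{1/6}W_i(t_n(x))-2n^{2/3}-2(x+y_i)n^{1/3}.\tag{2}$$

**Step 1: zero gaps.** Let the $B_j$ be independent standard Brownian motions and let all gaps be zero. Then $W_1=B[p;\cdot]$, and $W_2$ is the last passage value across $(B'_1,\dots,B'_{q-2},B_q)$.

By (C), the stack $(W_1,B'_1,\dots,B'_{q-2},B_q)$ has the same $\lambda_1,\lambda_2$ as $B$. Therefore
$$B[q;\cdot]=\lambda_1=\mathsf R_{W_1}W_2=W_1+D.$$
Of two disjoint paths in this stack, the lower one avoids the top line, so it has weight at most $W_2$. The upper one has weight at most $\lambda_1$. Thus $\lambda_2\le W_2$, and
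$$0\le W_1+D-W_2\le\lambda_1-\lambda_2.$$
For this model, (b) now follows from (B). Part (c) follows from (A)–(D) and a union bound over unit intervals.

**Step 2: small gaps.** Add drift $\epsilon>0$ to $B_p$ and $B_q$. Let the gaps be independent exponentials of mean $1/\epsilon$, independent of $B$. By (E), the stack consists of independent Brownian motions after every step, and Lemma 5 applies almost surely. In particular, $W$ is a Brownian motion with drift $(\epsilon,\epsilon)$, independent of
$$O_1=B''[p-1;\cdot],\qquad O_2=B''[q-2;\cdot].$$
Applying Lemma 5 to the second sweep and then to the first gives
$$\sup_t(O_2-W_2)(t)=\mathsf L_{W_2}O_2(0)=\kappa'_1+\dots+\kappa'_{q-2},$$
$$\sup_t(O_1-W_2+D)(t)=\mathsf L_{W_1}\mathsf L_{W_2}O_1(0)=\max_{1\le j\le p-1}\Big(\sum_{i=1}^j\kappa_i+\sum_{i=j}^{p-1}\kappa'_i\Big).$$
Consequently the event
$$\mathcal E=\{O_2\le W_2+\epsilon\ \text{ and }\ O_1\le W_2-D+\epsilon\ \text{ on }[0,\infty)\}$$
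is almost surely determined by the gaps. It has positive probability, and it forces every gap to be at most $\epsilon$. We define $W^n$ by (2), conditionally on $\mathcal E$.

The conditioning does not change the law of $B$. The sweeps are Lipschitz in the lines and the gaps, for the uniform norm on $[0,2]$. So if $\epsilon=\epsilon_n$ is small enough, $W^n$ can be coupled to lie within $1/n$ of the process in Step 1. This proves (b) and (c).

For (a), note that the conditional law of $W|_{[0,2]}$ has density proportional to $\mathbb P(\mathcal E\mid W|_{[0,2]})$ with respect to drifted Wiener measure. We define this function at every path by appending independent increments after time $2$.

If $W\preceq\tilde W$ on $[0,2]$, then $\tilde W(2)=W(2)$ and, by (1), $\tilde D(2)\le D(2)$. After appending the same increments to both paths, (1) holds on $[0,\infty)$. Thus $\mathcal E$ for $W$ implies $\mathcal E$ for $\tilde W$.

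Finally, the change of variables (2) preserves $\preceq$. Removing the constant drifts multiplies the density by a function of the terminal value only. This proves (a). ∎

## 4. Brownian preliminaries

Let $I=[-1,T]$. Let $\gamma$ be the law of a pair $w=(w_1,w_2)$ of independent rate two Brownian motions on $I$ with $w(-1)=0$. The norm $\|\cdot\|$ is the supremum over time and coordinates. For $g\ge0$, define
$$\xi=w_2-w_1,\qquad d(x)=g\vee\max_{[-1,x]}\xi,\qquad F(g,w)=(d-d(0))|_{[0,T]}.$$
Thus $F(0,w)$ has law $\nu$. Extend $F=F(g,w)$ by zero to $[-1,0]$, and put
$$Z(g,w)=\max\{\|w_1+w_2\|,\ \|\xi-F\|\}.$$
Then
$$\|w-(-F/2,F/2)\|\le Z.\tag{3}$$

**Lemma 6.** *There are $C,c>0$, depending only on $T$, such that for all $g,s\ge0$ and measurable $\chi\ge0$,*
$$\int\chi(F(g,w))\,\gamma(dw)\ge e^{-g^2/8}\nu(\chi),\tag{4}$$
$$\int\chi(F(g,w))\mathbf 1\{Z(g,w)\ge s\}\,\gamma(dw)\le Ce^{-cs^2}\nu(\chi).\tag{5}$$

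*Proof.* The process $Y=d-\xi$ is a rate four reflected Brownian motion started from $g$. Also,
$$F(x)=\big(\max_{[0,x]}\xi-\xi(0)-Y(0)\big)_+,\tag{6}$$
and $Y(0)$ is independent of the increments after time $0$. If $\rho$ is the $N(0,4)$ density, then $Y(0)$ has density
$$\rho(y-g)+\rho(y+g)\ge2\rho(y)e^{-g^2/8},\qquad y>0.$$
This proves (4). It also shows that the density of $Y(0)$ is bounded uniformly in $g$.

For (5), let $\tau$ be the first zero of $Y$ in $[0,T]$, with $\tau=T$ if there is none. Condition on $w_1+w_2$ and on the past at time $\tau=t<T$. Then $F$ vanishes on $[0,t]$ and continues as the running maximum of a fresh Brownian motion. Call this law $\nu^t$. For $g=0$, the arcsine law gives
$$\nu(\chi)=\nu(\{0\})\chi(0)+\int_0^T\frac{\nu^t(\chi)\,dt}{\pi\sqrt t\,(1+t)},\qquad\nu(\{0\})>0.\tag{7}$$
On $\{\tau=T\}$ we have $F=0$ and $Z\le2\|w\|$. The contribution of this event to (5) therefore obeys the claimed bound.

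Next, suppose that an event $\mathcal B$ is determined at time $0$ and satisfies $\mathbb P(\mathcal B,Y(0)\le y)\le\alpha y$ for all $y>0$. The density of the hitting time of zero from $y$ satisfies
$$\frac{y}{\sqrt{8\pi t^3}}e^{-y^2/(8t)}\le Ct^{-1}e^{-y^2/(16T)}e^{-y^2/(32t)},\qquad 0<t<T.$$
Integration by parts gives $\mathbb E[\mathbf 1_{\mathcal B}e^{-Y(0)^2/(32t)}]\le C\alpha\sqrt t$. Hence, on $(0,T)$,
$$\mathbb P(\mathcal B,\ Y(0)\ge s,\ \tau\in dt)\le C\alpha e^{-s^2/(16T)}t^{-1/2}dt.\tag{8}$$
The whole space is such an event, with $\alpha=C$. By (7) and (8), this proves (5) for bounded $s$.

Now let $s\ge4$. On $[0,T]$ we have $\xi-F=\xi(0)+Y(0)-Y$. So $Z\ge3s$ implies one of the following five events.

1. **$\|w_1+w_2\|\ge s$.** This is independent of $\xi$ and has probability at most $Ce^{-cs^2}$.

2. **$Y(0)\ge s$.** This is covered by (8).

3. **$\max_{[-1,0]}|\xi|\ge s$.** We claim this event satisfies the hypothesis of (8) with $\alpha=Ce^{-cs^2}$. For $y\ge1$ this is the Gaussian tail bound. For $y<1$, consider the Brownian motion $\xi(-t)-\xi(0)$ on $[0,1]$. On this event intersected with $\{Y(0)\le y\}$, it stays below $y$ and reaches $-s/2$. It hits $-1$ before exceeding $y$ with probability at most $y$. It then descends a further $s/2-1$ within unit time with probability at most $Ce^{-cs^2}$.

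4. **$\max_{[0,\tau]}Y\ge Y(0)+s$.** Given $Y(0)=y$ and $\tau=t<T$, the path $Y|_{[0,t]}$ is the modulus of a three-dimensional Brownian bridge from $(y,0,0)$ to $0$. So the conditional probability is at most $Ce^{-cs^2}$.

5. **$\max_{[\tau,T]}Y\ge s$.** Given $F$, the excursions of $Y$ after $\tau<T$ are Brownian excursions and one final meander. Their lengths $l_j$ are determined by $F$, and $\sum l_j\le T$. The conditional probability is at most $\sum_jCe^{-cs^2/l_j}\le C'e^{-c's^2}\sum_jl_j$.

By (8) and the strong Markov property at $\tau$, each event contributes at most $Ce^{-cs^2}\int_0^T\nu^t(\chi)t^{-1/2}dt$ on $\{\tau<T\}$. Together with (7), this proves (5). ∎

### Replacing the path on $I$

Let $a>T+1$. Decompose a path on $[-a,a]$ as $W=\omega+w$, where $w=W-W(-1)$ on $I$ and $w$ is extended by constants outside $I$. Then $\omega$ is constant on $I$. Under Wiener measure, $\omega$ and $w$ are independent. Their laws are denoted $\mathsf P$ and $\gamma$.

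The gap $g(\omega)=D(-1)-X(-1)$ depends only on $\omega|_{[-a,-1]}$, and
$$(D-D(0))|_{[0,T]}=F(g(\omega),w).$$

Let $v$ be another path on $I$ with $v(-1)=0$, extended in the same way. Suppose that $\eta$ is continuous, vanishes at $\pm a$, is piecewise linear off $I$, and equals $\eta(-1)+v-w$ on $I$. It may depend on $v$ and $w$, but not on $\omega$. Then $h=\eta-v+w$ is constant on $I$, and
$$\tilde W=W+\eta=(\omega+h)+v.$$
For fixed $v,w$ and any measurable $\Xi\ge0$, the Cameron–Martin formula reads
$$\int\Xi(\omega+h)e^{-Q}\,\mathsf P(d\omega)=\int\Xi\,d\mathsf P,\qquad Q=\frac12\int_{I^c}\eta'\cdot dW+\frac14\int_{I^c}|\eta'|^2.\tag{9}$$

For integers $m\ge0$, let $U_m=\{f:|f(T)-m|<1\}$. These open sets cover the supports of $\mu$ and $\nu$. To compare the measures on $U_m$, it suffices to test against bounded continuous $\chi\ge0$ vanishing off $U_m$. For such $\chi$, Proposition 4(b) gives $\mathbb E_n\chi(F(g,w))\to\mu(\chi)$.

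## 5. The upper bound

Until the last step of this section, constants depend on $T$ but **not on $\Delta$**. Let $r\ge r_0(T)$ be an integer, where $r_0(T)$ is large. Put $\ell=r^{2/3}\ge2(T+1)$, and assume $\Delta\le2\ell$ and $a_n>2\ell$. Define
$$\mathcal G_r=\{\|w\|\le r,\ \operatorname{Err}(2\ell)\le r^{4/3}\}.$$

**Lemma 7.** *Let $A\subset\mathcal G_r$ and $A^+$ be Borel sets. Suppose $A^+$ contains every $\tilde W$ for which some $W\in A$ satisfies*
$$\|\tilde W-W\|\le16r,\qquad\tilde D(\ell)-\tilde D(-\ell)\ge D(\ell)-D(-\ell)-1.$$
*Then for every measurable $\varphi\ge0$,*
$$\mathbb E_n[\varphi(g,w)\mathbf 1_A]\le e^{Cr^{5/3}}\,\mathbb P_n(A^+)\,\sup_{g\ge0}\int\varphi(g,w)\,\gamma(dw).$$

*Proof.* Let $\|w\|\le r$ and $\|v\|\le1$, and let $\theta\in[-4r,4r]$ be an integer. Define $\eta$ by
$$\eta=0\text{ off }(-2\ell,2\ell),\qquad\eta(\pm\ell)=(10r,10r),\qquad\eta=(10r-\theta,10r)+v-w\text{ on }I,$$
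interpolating linearly on the four remaining intervals. Then $\|\eta\|\le16r$ and $\eta_2\ge0$. Moreover $\eta_2\ge8r$ on $[-\ell,\ell]$.

The difference $\tilde X-X=\eta_2-\eta_1$ vanishes off $(-\ell,\ell)$ and is at most $8r$. It is nonpositive for $\theta=-4r$ and nonnegative for $\theta=4r$. Since $\max_{[-\ell,\ell]}\tilde X$ is $1$-Lipschitz in $\theta$, for each $W$ some integer $\theta$ gives
$$\max_{[-\ell,\ell]}X-1\le\max_{[-\ell,\ell]}\tilde X\le\max_{[-\ell,\ell]}X.$$
For this $\theta$ we have:

- $\tilde D=D$ on $[-a_n,-\ell]$;
- $\tilde D\le D+8r$ on $[-\ell,\ell]$;
- $D-1\le\tilde D\le D$ on $[\ell,a_n]$.

Hence $W\preceq\tilde W$, and $\tilde W\in A^+$ if $W\in A$.

On $\mathcal G_r$ we have $|W_i|\le10\ell^2$ on $[-2\ell,2\ell]$. The four slopes of $\eta$ are $O(r/\ell)$. Therefore $Q\le C(r\ell+r^2/\ell)\le Cr^{5/3}$. By Proposition 4(a), for every $v$ with $\|v\|\le1$,
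$$(\Psi\mathbf 1_A)(\omega+w)\le e^{Cr^{5/3}}\sum_\theta(\Psi\mathbf 1_{A^+})(\omega+h+v)\,e^{-Q}.$$
Multiply by $\varphi(g(\omega),w)$, integrate, and apply (9). This gives
$$\gamma(\|v\|\le1)\,\mathbb E_n[\varphi\mathbf 1_A]\le e^{Cr^{5/3}}\sum_\theta\iiint(\Psi\mathbf 1_{A^+})(\omega+v)\,\varphi(g(\omega-h),w)\,\gamma(dw)\gamma(dv)\mathsf P(d\omega).$$
On $[-a_n,-1]$, the shift $h$ depends only on $\theta$. So $g(\omega-h)$ does not depend on $w$, and the $w$-integral is at most the supremum in the statement. The remaining integral is $\mathbb P_n(A^+)$. Finally, absorb $(8r+1)/\gamma(\|v\|\le1)$ into the exponential. ∎

We next bound the contribution of $\mathcal G_r^c$ by a multiple of $\nu$.

**Lemma 8.** *We have $\limsup_n\mathbb P_n(\mathcal G_r^c)\le e^{-cr^2}$. If $r\ge m+1$ and $\chi\ge0$ is bounded, measurable and zero off $U_m$, then*
$$\limsup_n\mathbb E_n[\chi(F(g,w))\mathbf 1_{\mathcal G_r^c}]\le e^{-cr^2}\nu(\chi).$$

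*Proof.* For bounded $\varphi\ge0$, put
$$N(s)=\sup_g\int\varphi(g,w)\mathbf 1\{\|w\|\ge s\}\,\gamma(dw),\qquad r_j=2^jr.$$
On $\mathcal G_{r_{j+1}}\setminus\mathcal G_{r_j}$, either $\|w\|>r_j$ or $\operatorname{Err}(2r_j^{2/3})>r_j^{4/3}$. In each case we apply Lemma 7 at scale $r_{j+1}$.

In the first case, use the function $\varphi\mathbf 1\{\|w\|\ge r_j\}$ and let $A^+$ be the whole space.

In the second case, a perturbation of size $16r_{j+1}$ changes $\operatorname{Err}$ by at most $64r_j\le r_j^{4/3}/2$. So we may take $A^+=\{\operatorname{Err}(2r_j^{2/3})\ge r_j^{4/3}/2\}$. By Proposition 4(c), $\limsup_n\mathbb P_n(A^+)\le e^{-cr_j^2}$.

Proposition 4(c) also gives $\limsup_n\mathbb P_n(\mathcal G_{r_k}^c)\to0$ as $k\to\infty$. Sum over $j<k$, let $n\to\infty$, and then let $k\to\infty$. We obtain
$$\limsup_n\mathbb E_n[\varphi\mathbf 1_{\mathcal G_r^c}]\le\sum_{j\ge0}e^{Cr_j^{5/3}}\big(N(r_j)+e^{-cr_j^2}N(0)\big).$$

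For $\varphi=1$ we have $N(s)\le Ce^{-cs^2}$. For $\varphi=\chi\circ F$, inequality (3) shows that $F\in U_m$ and $\|w\|\ge s\ge m+1$ force $Z\ge s/2$. So (5) gives $N(r_j)\le Ce^{-cr_j^2}\nu(\chi)$ and $N(0)\le C\nu(\chi)$. Both claims follow when $r_0$ is large. ∎

Apply Lemma 7 with $\varphi=\chi\circ F$, with $A=\mathcal G_r\cap\{F\in U_m\}$, and with $A^+=\{D(\ell)-D(-\ell)\ge m-2\}$. Add the bound of Lemma 8 and use the portmanteau theorem. We get
$$\mu_{\Delta,T}\le\Big(e^{Cr^{5/3}}\,\mathbb P\big(M(\Delta,2r^{2/3})\ge m-2\big)+e^{-cr^2}\Big)\nu_T\quad\text{on }U_m.\tag{10}$$
This holds whenever $r\ge\max(r_0(T),m+1)$ and $\Delta\le2r^{2/3}$, with $C,c$ depending only on $T$.

**Proof of the upper bound in Theorem 1.** We use (10) twice. Constants may now depend on $\Delta$. Choose an integer $K\ge\max(r_0(T),r_0(\Delta))$ with $2K^{2/3}\ge\Delta$ and $cK^2\ge1/(8\Delta)$, where $c$ is the constant in (10). Set $r=K(m+1)$. By the symmetry (A),
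$$\mathbb P\big(M(\Delta,2r^{2/3})\ge m-2\big)=\mathbb P\big(M(2r^{2/3},\Delta)\ge m-2\big)\le\sum_{k\ge(m-2)_+}\mu_{2r^{2/3},\Delta}(U_k).$$
To the $k$th term apply (10), with $(\Delta,T,m,r)$ replaced by $(2r^{2/3},\Delta,k,K(k+3))$, and bound the probability there by one. This is allowed because $K(k+3)\ge r$.

By (6) and the reflection principle, $\nu_\Delta(U_k)\le2e^{-(k-1)_+^2/(8\Delta)}$. The sum is therefore at most
$$\sum_{k\ge(m-2)_+}\exp\Big(C(k+3)^{5/3}-\frac{(k-1)_+^2}{8\Delta}\Big)\le\exp\Big(-\frac{m^2}{8\Delta}+C'(1+m)^{5/3}\Big).$$
Substituting into (10) gives
$$\mu\le\exp\Big(-\frac{m^2}{8\Delta}+C(1+m)^{5/3}\Big)\nu\quad\text{on }U_m.$$
Since $|f(T)-m|<1$ on $U_m$, this is the upper bound. ∎

## 6. The lower bound

Constants now depend on $\Delta$ and $T$. Fix an integer $m\ge0$ and a bounded continuous $\chi\ge0$ vanishing off $U_m$. By (4) and (5), there is $K_1$ such that for all $u\ge1$ and $0\le g\le4u$,
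$$\int\chi(F(g,v))\mathbf 1\{Z(g,v)\le K_1u\}\,\gamma(dv)\ge\tfrac12e^{-2u^2}\nu(\chi).\tag{11}$$

Let $K_2$ be a large constant, chosen below, and put
$$b=\frac m{4\Delta},\qquad H=K_2u,\qquad L=b+K_2u,\qquad\Lambda(x)=\Big(\frac m2-2\Delta\operatorname{dist}(x,I)\Big)_+.$$
We require $K_2\ge T+2$ and take $n$ so large that $a_n>L$. Let $\zeta$ equal $1$ on $[-L+1,L-1]$, vanish off $(-L,L)$, and be linear in between.

Given $v$ and $w$, set $z=v(T)-w(T)+(m/2,-m/2)$ and
$$\eta(x)=H\zeta(x)(1,1)+\begin{cases}(\Lambda(x),0),&x\le-1,\\(m/2,0)+v(x)-w(x),&x\in I,\\(0,\Lambda(x))+(T+1-x)_+\,z,&x\ge T.\end{cases}$$
This $\eta$ has the form required for (9). It is deterministic on $[-a_n,-1]$, so $\tilde g=g(\omega+h)$ depends only on $\omega$.

**Lemma 9.** *Let $K_2=K_2(\Delta,T)$ be large enough, and suppose $W=\omega+w$ satisfies $\operatorname{Err}(L)\le u$. Then $\tilde g\le4u$. If also $Z(\tilde g,v)\le K_1u$ and $f:=F(\tilde g,v)\in U_m$, then*
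$$W\preceq W+\eta\qquad\text{and}\qquad Q\le\frac{m^2}{8\Delta}+Cu(m+u).$$

*Proof.* **The gap.** On $[-L,L]$ we have $|X(x)-2\Delta x|\le2u$. For $x\le-1$ we have $\tilde X=X-\Lambda$. Hence
$$|\tilde X+m/2+2\Delta|\le2u\quad\text{on }[-1-b,-1].$$
Also $\tilde D(-1-b)=D(-1-b)\le-m/2-2\Delta+u$. It follows that $\tilde D(-1)\le-m/2-2\Delta+2u$ and $\tilde g\le4u$.

**The order.** In this part the constants in $O(\cdot)$ do not depend on $K_2$. On $I$, the functions $w,X,D$ are $O(u)$, and $v=(-f/2,f/2)+O(u)$ by (3). In particular $z=O(u)$. We check (1) on four regions.

- For $x\le-1$, we have $\tilde D\le D$ and $\eta_2\ge0$.

- On $I$, we have $\tilde X=f-m/2+O(u)$. Since $f$ is nondecreasing and $0\le f\le m+1$,
$$\tilde D-D\le f-m/2+O(u)\le f/2+O(u).$$
Here $\eta_2=H+f/2+O(u)$.

- On $[T,L-1]$, we have $\tilde X(x)=2\Delta x+\Lambda(x)+O(u)$. The function $2\Delta x+\Lambda(x)$ is nondecreasing and at least $m/2$ there. Hence $\tilde D(x)\le2\Delta x+\Lambda(x)+O(u)$, and so $\tilde D-D\le\Lambda+O(u)$. Here $\eta_2=H+\Lambda+O(u)$.

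- Beyond $x_*=T+1+b\le L-1$, we have $\tilde X=X$. For large $K_2$, the previous case gives
$$\tilde D(x_*)\le2\Delta b+O(u)\le2\Delta(L-1)-u\le D(L-1).$$
So $\tilde D\le D$ on $[L-1,a_n]$, where $\eta_2=H\zeta\ge0$.

Since $H=K_2u$, inequality (1) holds everywhere once $K_2$ is large.

**The cost.** Off $I$, the derivative $\eta'$ is a sum of three parts. The first is $(2\Delta,0)$ on $[-1-b,-1]$. The second is $(0,-2\Delta)$ on $[T,T+b]$. The third consists of constants of size $O(u)$ on three unit intervals, across each of which $W$ changes by $O(b+u)$. Therefore
$$\begin{aligned}Q&=\Delta\,[W_1(-1)-W_1(-1-b)]+\Delta\,[W_2(T)-W_2(T+b)]+O(u(b+u))\\&=2\Delta b^2+O(u(b+u)).\end{aligned}$$
Finally, $2\Delta b^2=m^2/(8\Delta)$. ∎

**Proof of the lower bound in Theorem 1.** Choose $u=K_3\log^{2/3}(2+m)$. By Proposition 4(c), a large $K_3$, independent of $m$, ensures that $u\ge1$ and $\liminf_n\mathbb P_n(\operatorname{Err}(L)\le u)\ge1/2$.

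Write $\mathbb E_n\chi(F)$ as an integral over $(\omega,v)$. Add an independent variable $w$ with law $\gamma$, and apply (9) for each $(v,w)$:
$$\mathbb E_n\chi(F)=\iiint\Psi(\omega+h+v)\,\chi(F(\tilde g,v))\,e^{-Q}\,\gamma(dv)\gamma(dw)\mathsf P(d\omega).$$
Restrict the integral to the set where the hypotheses of Lemma 9 hold. There $\Psi(\omega+h+v)\ge\Psi(\omega+w)$. Use the bound on $Q$, and then integrate over $v$ using (11). This gives
$$\mathbb E_n\chi(F)\ge\tfrac12\exp\Big(-\frac{m^2}{8\Delta}-Cu(m+u)-2u^2\Big)\,\mathbb P_n(\operatorname{Err}(L)\le u)\,\nu(\chi).$$
Letting $n\to\infty$, we obtain
$$\mu\ge\exp\Big(-\frac{m^2}{8\Delta}-C(1+m)\log^{2/3}(2+m)\Big)\nu\quad\text{on }U_m.$$
This completes the proof of Theorem 1. ∎

## 7. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* By (6), $f(T)$ under $\nu$ has the law of $(2\sqrt T|N|-2|N'|)_+$, with $N,N'$ independent standard normals. This law has an atom at zero and density $\exp(-m^2/(8T)+O(1+m))$ on $(0,\infty)$. Theorem 1 now gives part 1.

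Apply Schilder's theorem and the contraction principle to $F(0,\cdot)$. Under $\nu$, the process $\varepsilon f$ then satisfies a large deviation principle with good rate function $\frac18\int_0^T\phi'^2$ on the stated class of $\phi$. Indeed, any absolutely continuous $\xi$ producing $\phi$ has $\xi'=\phi'$ almost everywhere on $\{\phi'>0\}$, and $\xi=\phi$ is admissible.

By Theorem 1, uniformly for $\phi=\varepsilon f$ in bounded sets,
$$\varepsilon^2\log\frac{d\mu}{d\nu}(f)=-\frac{\phi(T)^2}{8\Delta}+o(1).$$
This gives the local upper and lower large deviation bounds under $\mu$. Exponential tightness passes from $\nu$ to $\mu$ because the density is bounded. Part 2 follows. ∎

*Proof of Theorem 3.* Let $\chi:C([0,T],\mathbb R^2)\to[0,1]$ be continuous, and put
$$\varphi(g,w)=\chi\big(w_1-w_1(0),F(g,w)\big)\mathbf 1\{\|w\|\le r\}.$$
Let $w^+=(w-w(0))|_{[0,T]}$. If $\|w\|\le r$, then $\|w^+\|\le2r$. On the latter event, (6) shows that the argument of $\chi$ is a function of the independent variables $w^+$ and $Y(0)\wedge4r$.

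Since $Y(0)$ has a density bounded uniformly in $g$, the law of $Y(0)\wedge4r$ is at most $e^{Cr}$ times that of $E\wedge4r$. On $\{\|w^+\|\le2r\}$, adding the drifts $2y_i$ changes the Wiener density by a factor at most $e^{Cr}$. Hence
$$\sup_g\int\varphi(g,w)\,\gamma(dw)\le e^{Cr}\bar\nu(\chi).$$

Apply Lemma 7 with $A=\mathcal G_r$ and with $A^+$ the whole space. Together with Lemma 8 and Proposition 4(b), this gives, for all large integers $r$,
$$\bar\mu(\chi)\le e^{Cr^{5/3}}\bar\nu(\chi)+e^{-cr^2}.$$
By approximation in $L^1(\bar\mu+\bar\nu)$, the same holds for the indicator of any Borel set $A$. If $\bar\nu(A)=0$, let $r\to\infty$ to get $\bar\mu(A)=0$. Otherwise take $r=\lceil K\log^{1/2}(e/\bar\nu(A))\rceil$ with $K$ large, which yields the stated inequality.

Applying it to $A=\{d\bar\mu/d\bar\nu>t\}$ gives $\bar\nu(A)\le\exp(1-c\log^{6/5}t)$ for $t>1$. Hence all moments of the density are finite. ∎
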